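\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf\Large A short proof of the Lu--Chen theorem on oriented trees in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum semidegree of a digraph is the least of all its in-degrees and out-degrees. Lu and Chen (2025) proved that if a digraph has minimum semidegree at least $d$ and all its cycles of lengths $3,\ldots,2\ell$ are directed, then it contains every oriented tree with at most $\ell d$ edges and maximum degree at most $d$. In this paper, we give a short, self-contained proof of this theorem and of its companion for antidirected trees. For $\ell\ge3$, one union bound covers all values of $d$, with no exceptional parameters and no structural analysis of the tree. For $\ell\le2$, a greedy embedding suffices.
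\end{abstract}

\section{Introduction}
Many results in extremal graph theory describe the trees that are forced by a degree condition. Minimum degree $\delta(G)\ge k$ forces a graph $G$ to contain every tree $T$ with $k$ edges, since the vertices of $T$ can be placed one at a time. A much smaller degree is enough when $G$ has no short cycles and the maximum degree $\Delta(T)$ is not too large. Brandt and Dobson \cite{Brandt} proved a result of this kind for girth at least $5$, and Sacl\'e and Wo\'zniak \cite{Sacle} for graphs without $4$-cycles. The following statement for arbitrary girth was conjectured by Dobson. Haxell and \L uczak \cite{Haxell} obtained a partial result, and Jiang \cite{Jiang} proved it in full.

\begin{theorem}[Jiang \cite{Jiang}]\label{thm-J}
A tree $T$ with $k$ edges is a subgraph of every graph $G$ that has girth at least $2\ell+1$ and satisfies $\delta(G)\ge\max\{k/\ell,\Delta(T)\}$.
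\end{theorem}

We turn to digraphs. Ours are finite and nonempty, without loops or repeated arcs, and two opposite arcs are allowed. The \emph{minimum semidegree} $\delta^0(D)$ is the least in-degree or out-degree occurring in $D$. For an oriented tree $T$, the value $\Delta(T)$ is computed in the underlying tree. Call $D$ \emph{$\mathcal C^*_{\le2\ell}$-free} if every oriented cycle in $D$ of length at least $3$ and at most $2\ell$ is a directed cycle.

Stein and Trujillo-Negrete \cite{Stein} carried the result of Sacl\'e and Wo\'zniak over to digraphs, and asked whether Theorem~\ref{thm-J} holds for oriented graphs with $\delta^0$ in place of $\delta$. Lu and Chen \cite{Lu} gave a positive answer in a stronger form.

\begin{theorem}[Lu and Chen \cite{Lu}]\label{thm-main}
For all integers $k,\ell\ge1$, an oriented tree $T$ with $k$ edges is a subgraph of every $\mathcal C^*_{\le2\ell}$-free digraph $D$ satisfying $\delta^0(D)\ge\max\{k/\ell,\Delta(T)\}$.
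\end{theorem}

They also treated \emph{antidirected} trees, those in which every vertex is a source or a sink. Here it suffices to bound the \emph{minimum pseudo-semidegree} $\bar\delta^0(D)$, which is the least nonzero in-degree or out-degree occurring in $D$, or $0$ if there is none.

\begin{theorem}[Lu and Chen \cite{Lu}]\label{thm-anti}
For all integers $k,\ell\ge1$, an antidirected tree $T$ with $k$ edges is a subgraph of every $\mathcal C^*_{\le2\ell}$-free digraph $D$ satisfying $\bar\delta^0(D)\ge\max\{k/\ell,\Delta(T)\}$.
\end{theorem}

Either theorem gives Theorem~\ref{thm-J} when each edge of $G$ is read as two opposite arcs.

Our purpose is to simplify the proof of Theorems~\ref{thm-main} and~\ref{thm-anti}. The proof in \cite{Lu}, which is the only earlier one we know, maps $T$ into $D$ at random, keeping each new vertex away from the images of its nearest ancestors. An auxiliary matching prevents further collisions along short directed cycles. At most $\binom{k-\ell}{2}$ pairs of vertices can then collide, each with probability at most $(d-1)^{-\ell}$, where $d$ is the degree bound. This estimate is too weak for six pairs $(\ell,d)$ with $\ell,d\ge3$. These are settled by structural lemmas on a minimal counterexample and a long case analysis of the remaining trees.

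Our main observation is that a new vertex can avoid, at no extra cost, a \emph{maximal subtree of diameter at most $2\ell-2$ containing the ball of radius $\ell-1$ about its grandparent}, taken in the part of $T$ already placed. Since this subtree contains the ball, nearby vertices never collide, and the auxiliary matching is not needed. Since it is maximal, at most $\binom{k-2\ell+1}{2}$ pairs can collide when $k\ge2\ell$. This is small enough for every $\ell\ge3$ and $d\ge2$, so the structural lemmas and the case analysis disappear as well. The choices in different branches now depend on one another. We deal with this by exposing them in the order in which they are made, which also lets us treat all pairs alike.

The other ingredients are known, and we prove each of them here. Random embeddings of trees in graphs of large girth were studied by Sudakov and Vondr\'ak \cite{Sudakov}, for large $d$ and $\Delta(T)$ somewhat below $d$. Lemmas~\ref{lem-far} and~\ref{lem-path} are versions of \cite[Lemmas 4 and 5]{Lu}. The use of two aligned lists of $d-1$ neighbors, and of unique paths to bound the probability of a collision, comes from \cite[Lemma 9]{Lu}. For $\ell=2$ we use the leaf-deletion argument of \cite[Lemma 7]{Lu}, which has antecedents in \cite{Jiang,Stein}.

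\section{Preliminaries}
This section fixes the notation, records two consequences of the cycle condition, and proves the embedding lemma.

We write $N_D^+(x)$ and $N_D^-(x)$ for the sets of out-neighbors and in-neighbors of $x$ in $D$, and $\diamond$ stands for one of the signs $+,-$. Paths, distances and diameters ignore the directions of arcs. The number of vertices of a tree $S$ is $|S|$. An \emph{embedding} is an injective map on vertices that sends arcs to arcs, preserving their directions.

Throughout the section, $\ell,d\ge2$ are integers, $D$ is a $\mathcal C^*_{\le2\ell}$-free digraph, and $T$ is an oriented tree with $k\ge1$ edges and $\Delta(T)\le d$. We assume that $\delta^0(D)\ge d$, or that $T$ is antidirected and $\bar\delta^0(D)\ge d$. In either case $D$ has an arc. Moreover, if $f$ embeds a subtree of $T$ that contains an edge at $u$, then
\begin{equation}\label{eq-degree}
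|N_D^\diamond(f(u))|\ge d\quad\text{for each sign $\diamond$ with }N_T^\diamond(u)\ne\emptyset.
\end{equation}
This is clear in the first case. In the second, only one sign $\diamond$ occurs at $u$, and the embedded edge shows that $N_D^\diamond(f(u))$ is nonempty.

\begin{lemma}\label{lem-far}
For every vertex $x$ of $D$ and each sign $\diamond$, distinct vertices of $N_D^\diamond(x)$ have distance at least $2\ell-1$ in $D-x$.
\end{lemma}
\begin{proof}
A shorter path between two of them would close up through $x$ to a cycle of length between $3$ and $2\ell$ in which $x$ is a source or a sink. Such a cycle is not directed.
\end{proof}

\begin{lemma}\label{lem-path}
If two embeddings $f,g$ of an oriented path $p_0p_1\cdots p_\ell$ in $D$ agree at $p_0$ and $p_\ell$, then $f=g$.
\end{lemma}
\begin{proof}
Otherwise, take the least $i$ with $f(p_i)\ne g(p_i)$, and put $x=f(p_{i-1})=g(p_{i-1})$. Then $f(p_i)$ and $g(p_i)$ lie in $N_D^\diamond(x)$ for the same sign $\diamond$. The two images of $p_i\cdots p_\ell$ join them by a walk of length $2(\ell-i)\le2\ell-2$ in $D-x$, contradicting Lemma~\ref{lem-far}.
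\end{proof}

We now come to the main step.

\begin{lemma}\label{lem-embed}
Let $m\ge0$ be an integer with $\binom{m+1}{2}<(d-1)^\ell$. If $k\le2\ell+m$, then $T$ embeds in $D$.
\end{lemma}
\begin{proof}
Put $q=d-1$. Root $T$ at a leaf $v_0$ and list its vertices as $v_0,v_1,\ldots,v_k$ in breadth-first order. Thus depths do not decrease along the list, each initial segment spans a subtree, and the children of any vertex are consecutive. We build a map $f$ in this order. First send the edge $v_0v_1$ to an arc of $D$, respecting its direction. Then, for each non-leaf $u$ in turn, perform \emph{step $u$}, which places all the children of $u$ at once. There are at most $q$ of them.

\smallskip
\noindent\emph{The subtrees to be avoided.}
Let $u$ be a non-leaf, with parent $p$. The vertices other than $u$ that are placed before step $u$ span a tree $S_u$. The ball of radius $\ell-1$ about $p$ in $S_u$ has diameter at most $2\ell-2$. Extend it to a maximal subtree $A_u$ of $S_u$ of diameter at most $2\ell-2$. These subtrees are fixed in advance and do not depend on $f$. Every tree on at most $2\ell-1$ vertices has diameter at most $2\ell-2$, so maximality gives
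\begin{equation}\label{eq-max}
A_u=S_u\quad\text{or}\quad |A_u|\ge2\ell-1.
\end{equation}

Call a pair $(a,v)$ \emph{risky} if $v$ is a child of a non-leaf $u$ and $a\in V(S_u)\setminus V(A_u)$. Since $A_u$ contains the ball about $p$, such a pair satisfies
\begin{equation}\label{eq-long}
\dist_T(a,v)=\dist_T(a,p)+2\ge\ell+2.
\end{equation}
If $v=v_i$, then $|S_u|\le i-1$, so by \eqref{eq-max} there are at most $\max\{0,i-2\ell\}$ choices for $a$. Hence the number of risky pairs is at most $1+2+\cdots+m=\binom{m+1}{2}<q^\ell$.

\smallskip
\noindent\emph{Step $u$.}
Suppose that $f$ is an embedding so far. Then $f(A_u)$ is a tree of diameter at most $2\ell-2$ in $D-f(u)$. By Lemma~\ref{lem-far}, it contains at most one out-neighbor and at most one in-neighbor of $f(u)$. So, for each sign $\diamond$ with $N_T^\diamond(u)\ne\emptyset$, \eqref{eq-degree} provides a list of $q$ distinct vertices
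\[
y_j^\diamond\in N_D^\diamond(f(u))\setminus f(A_u),\qquad j\in\mathbb Z_q.
\]
If there are two lists, number their common vertices first, so that each common vertex has the same index in both. Having fixed the lists, choose $s\in\mathbb Z_q$ uniformly at random. Send the $j$th child $w$ of $u$ to $y_{j+s}^\diamond$, where $\diamond$ is the sign with $w\in N_T^\diamond(u)$. If $f$ is no longer injective, stop the process. Given any history that leads to step $u$, each child $w$ of $u$ and each $y\in V(D)$ satisfy
\begin{equation}\label{eq-spread}
\mathbb P\bigl(f(w)=y\mid\text{history}\bigr)\le1/q.
\end{equation}

The step preserves arcs, and it gives the children of $u$ distinct images outside $f(A_u)\cup\{f(u)\}$. Thus injectivity can fail only at a risky pair. For such a pair $(a,v)$, let $B_{a,v}$ be the event that the step placing $v$ is performed and gives $f(v)=f(a)$. We show that $\mathbb P(B_{a,v})\le q^{-\ell}$.

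\smallskip
\noindent\emph{The probability of a collision.}
Let $P$ be the path from $a$ to $v$ in $T$. All of $P-v$ is placed before the step that places $v$. Let $w_1,\ldots,w_\ell=v$ be the last $\ell$ vertices of $P$ in the breadth-first order. The other vertices of $P$ are those lying in some initial segment of the order, so they form a subpath $Q$. By \eqref{eq-long}, $Q$ has at least three vertices. It therefore contains the vertex of $P$ nearest the root, together with the one or two children of that vertex on $P$. Apart from these children, no two vertices of $P$ have the same parent. Consequently, $w_1,\ldots,w_\ell$ are placed in $\ell$ different steps, all after $Q$ has been placed.

Identifying $v$ with $a$ turns $P$ into an oriented cycle. This cycle consists of $Q$ and an oriented path $Q'$ of length $\ell$, which has the same ends as $Q$ and contains every $w_i$. If $B_{a,v}$ occurs, then $f$ is injective on $P-v$ and $f(v)=f(a)$, so $f$ induces an embedding of $Q'$.

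Condition on any history that leads to the step placing $w_1$. This fixes the images of both ends of $Q'$. By Lemma~\ref{lem-path}, at most one embedding $g$ of $Q'$ has these end images. So $B_{a,v}$ can occur only if $g$ exists and each $w_i$ is sent to $g(w_i)$. Applying \eqref{eq-spread} at the $\ell$ steps in succession bounds the conditional probability of this by $q^{-\ell}$. Hence $\mathbb P(B_{a,v})\le q^{-\ell}$.

There are fewer than $q^\ell$ risky pairs, so with positive probability no event $B_{a,v}$ occurs. The process then ends with an embedding of $T$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-anti}}
Both degree conditions give \eqref{eq-degree}, so one argument serves for the two theorems.

\begin{proof}[\bfseries Proofs of Theorems \ref{thm-main} and \ref{thm-anti}]
Let $d$ be $\delta^0(D)$ or $\bar\delta^0(D)$, respectively, so that $k\le\ell d$ and $\Delta(T)\le d$. If $k\le d$, embed one edge and add the other vertices greedily using \eqref{eq-degree}, which holds for all $\ell,d\ge1$. This settles $\ell=1$ and all stars, and therefore also $d=1$. Assume from now on that $\ell,d\ge2$.

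\smallskip
\noindent\textbf{Case 1.} $\ell\ge3$.

Put $r=d-2\ge0$ and $m=\ell r$, so that $k\le2\ell+m$. The binomial theorem and the inequality $\binom{\ell}{3}\ge\ell/3$ give
\begin{align*}
(d-1)^\ell-\binom{m+1}{2}
&\ge1+\ell r+\frac{\ell(\ell-1)}{2}r^2+\frac{\ell}{3}r^3-\frac{\ell^2r^2+\ell r}{2}\\
&=1+\frac{\ell r}{6}\,(2r^2-3r+3)>0.
\end{align*}
Hence $T$ embeds in $D$ by Lemma~\ref{lem-embed}.

\smallskip
\noindent\textbf{Case 2.} $\ell=2$.

Keep $D$ and $d$ fixed and use induction on $k\le2d$. We may assume that $T$ is not a star. Then the neighbors $u,u'$ of the two ends of a longest path are distinct, and each has exactly one non-leaf neighbor. Let $L$ and $L'$ be the sets of leaves adjacent to $u$ and $u'$, named so that $t=|L|\le|L'|$. By induction, $T-L$ has an embedding $f$ in $D$. The tree $R=T-L-u$ has $k-t$ vertices and contains $u'$ and $L'$.

Fix a sign $\diamond$ with $N_T^\diamond(u)\ne\emptyset$, and let $X$ be the set of vertices of $R$ mapped into $N_D^\diamond(f(u))$. By Lemma~\ref{lem-far}, these vertices have pairwise distance at least $3$ in $R$. Choosing an edge of $R$ at each of them therefore gives a matching of size $|X|$. A matching covers at most one vertex of $L'$, so
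\[
2|X|\le(k-t)-(t-1)\le2(d-t)+1.
\]
Thus $|X|\le d-t$, and by \eqref{eq-degree} at least $t$ vertices of $N_D^\diamond(f(u))$ are unused. This holds for each sign occurring at $u$, so the $t$ leaves in $L$ can be placed one at a time. We obtain an embedding of $T$ in $D$.
\end{proof}

\end{document}
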